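\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tnu}{\tilde\nu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\journal{ }

\begin{document}
\begin{frontmatter}
\title{Stability and failure of the unmodified Nystr\"om method
on domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Nystr\"om method for the double layer equation is
stable on a planar domain with corners if no modification is made near the
vertices. For the standard graded trapezoidal and Gauss--Legendre rules,
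suitably weighted system matrices are uniformly well conditioned unless a
corner angle lies in a discrete set. If the rule is symmetric about the
corner, this set is infinite. At one of its angles the computed potentials
can converge, for polynomial data, to an unbounded harmonic function which
is not the solution. Shifting the graded trapezoidal grid by a quarter of a
step removes all exceptional angles. This gives an unmodified method of
arbitrarily high order that is stable on every polygon.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Many computations in potential theory reduce to the Dirichlet problem
\begin{equation}\label{pde}
 \Delta u=0 \ \text{ in }\Omega, \qquad u=f \ \text{ on }\Gamma=\partial\Omega,
\end{equation}
where $\Omega$ is a planar domain with corners. Writing $u$ as a double layer
potential gives an integral equation of the second kind. The Nystr\"om method
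replaces the integral by a quadrature rule and enforces the equation at the
nodes. Common choices are Gauss--Legendre panels on an algebraically graded
mesh \cite{GC}, the trapezoidal rule after a grading substitution
\cite{Kress90}, and dyadically refined panels \cite{Bremer,HO}.

At a corner the integral operator is not compact, and the classical
convergence theory does not apply. The stability proofs that cover all angles
alter the scheme in a shrinking neighborhood of each vertex, for example by
discarding the nearest nodes; see \cite{Atkinson,FL1,FL2,GC,PS}. In practice
the alteration is usually omitted, and it has remained unclear when this is
justified. For collocation, experiments in \cite{CG} indicated that it is
sometimes needed. For quadrature methods on uniform meshes, necessary and
sufficient stability conditions were given by Costabel, Ervin and Stephan
\cite{CES} (rectangle rule) and by Didenko and Vu \cite{DV} (Gauss--Legendre
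panels); see also \cite{DH}. The condition in \cite{DV}, the work closest to
ours, is that an infinite matrix attached to each corner be invertible. Its
authors point out that no efficient criterion for this is available, and they
locate four angles of instability in $(0.1\pi,1.9\pi)$ numerically. As far as
we know, it has not been proved that such angles exist, nor that they are
exceptional, nor that they affect the computed solution of (\ref{pde}).

We settle these three questions for a class of rules that includes uniform and
algebraically graded panels, graded trapezoidal rules, and dyadic panels of
increasing order. After extending the local criterion to this class (Theorem
\ref{thm1}), we show that the angles of instability form a discrete set, and
that for every rule symmetric about the corner they form an infinite sequence
(Theorem \ref{thm2}). At one of them the method can converge to the wrong
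harmonic function (Theorem \ref{thm3}). Finally, we show that a graded
trapezoidal rule shifted by a quarter of a step is stable for all angles
(Theorem \ref{thm4}).

\section{The integral equation}

Let $\Gamma$ be a Jordan curve made of finitely many closed $C^2$ arcs, the
sides. Let $V$ be the set of vertices, $\omega_v\in(0,2\pi)$ the interior angle
at $v\in V$, and $\theta_v=\min(\omega_v,2\pi-\omega_v)$. With $\mathbf n$ the
outward normal, put
\[
 K(x,y)=\frac{\langle y-x,\mathbf n(y)\rangle}{\pi|x-y|^2}.
\]
We write $\int_\Gamma K(x,y)\vp(y)\,ds_y$ as $D\vp(x)$ for $x\in\Omega$ and as
$K\vp(x)$ for $x\in\Gamma$. For $\vp=1$ it equals $2$ in $\Omega$, $1$ on
$\Gamma\setminus V$, and $\omega_v/\pi$ at $v$. The representation $u=D\vp$
leads to
\begin{equation}\label{ie}
 (I+K)\vp=f \quad\text{on }\Gamma\setminus V .
\end{equation}
The operator $I+K$ is invertible on $L^2(\Gamma)$ \cite{Verchota}. We denote the
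solution by $\vp_f$. For continuous $f$, the potential $D\vp_f$ is the solution
$u$ of (\ref{pde}) \cite{KressLIE}.

\subsection{The kernel near a vertex}

On a straight wedge of angle $\omega$, the kernel between points on opposite
sides, at distances $s$ and $t$ from the vertex, is
\[
 k_\omega(s,t)=\frac{s\sin\omega}{\pi(s^2+t^2-2st\cos\omega)}
 =\frac1t\,\kappa_\omega\Big(\log\frac st\Big),\qquad
 \kappa_\omega(y)=\frac{\sin\omega}{2\pi(\cosh y-\cos\omega)} .
\]
Note that $k_{2\pi-\omega}=-k_\omega$, and that for fixed $0<\theta<\pi$ the
kernel $k_\theta$ lies between two positive multiples of $s/(s+t)^2$. Its Mellin
symbol is classical \cite{CS}:
\begin{equation}\label{symbol}
 \int_0^\infty k_\omega(s,t)\,t^{-z}dt=m_\omega(z)s^{-z},\qquad
 m_\omega(z)=\frac{\sin((\pi-\omega)z)}{\sin\pi z},\qquad |\Re z|<1 .
\end{equation}
For $0<\theta<\pi$ and $\omega=2\pi-\theta$,
\begin{equation}\label{factor}
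 1-m_\theta(z)=\frac{2\cos(\omega z/2)\sin(\theta z/2)}{\sin\pi z},\qquad
 1+m_\theta(z)=\frac{2\sin(\omega z/2)\cos(\theta z/2)}{\sin\pi z}.
\end{equation}
By Minkowski's inequality, $k_\theta$ defines an operator of norm at most
$m_\theta(1/p)$ on $L^p(0,\infty)$. By (\ref{factor}), this is less than $1$
when $2-\theta/\pi<p\le\infty$. We set
\[
 p_*=\max_{v\in V}\,(2-\theta_v/\pi)<2 .
\]

Fix a small $\delta>0$. The two arcs of length $\delta$ issuing from $v$ are the
\emph{corner arcs} of $v$. We label them $+$ and $-$ and parametrize them by
arclength from $v$. Let $W(x,y)=k_{\omega_v}(s,t)$ if $x$ and $y$ lie on opposite
corner arcs of the same vertex $v$, and let $W(x,y)=0$ otherwise. Taylor
expansion of the sides gives
\begin{equation}\label{split}
 K=W+M \quad\text{with a bounded kernel } M .
\end{equation}
Suppose $\vp\in L^p$, $p>p_*$, solves (\ref{ie}) with $f$ bounded. Then
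$\vp=(I+W)^{-1}(f-M\vp)$, and the Neumann series converges in both $L^p$ and
$L^\infty$. Hence $I+K$ is invertible on $L^\infty$ and injective on $L^p$ for
$p>p_*$.

\section{Nystr\"om discretization}

We identify a quadrature rule with nodes $x_j\in\Gamma\setminus V$ and weights
$w_j>0$ with the measure $\mu_n=\sum_jw_j\delta_{x_j}$, and write
$K_n\vp(x)=\int K(x,y)\vp(y)\,d\mu_n(y)$. The operators $W_n$ and $M_n$ are
defined in the same way. On the diagonal, $K$ is defined by continuity. The
\emph{plain scheme} is
\begin{equation}\label{plain}
 (I+K_n)\vp_n=f\quad\text{at the nodes}.
\end{equation}
A common variant subtracts the corner value before applying the rule
\cite{Kress90}. Divide $\Gamma$ into arcs $\Gamma_v$, each containing the corner
arcs of $v$, and introduce additional unknowns $c_v$. The \emph{subtracted
scheme} is
\begin{equation}\label{subtr}
 \begin{aligned}
 \vp_n+c_v+K_n(\vp_n-c_v)&=f &&\text{at the nodes in }\Gamma_v,\\
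 2c_v+K_n(\vp_n-c_v)(v)&=f(v) &&\text{for }v\in V .
 \end{aligned}
\end{equation}
In both cases the computed potential is $u_n(x)=\int K(x,y)\vp_n(y)\,d\mu_n(y)$,
$x\in\Omega$.

We measure conditioning with the weighted matrices
\[
 [A_{n,p}]_{ij}=\delta_{ij}+w_i^{1/p}K(x_i,x_j)\,w_j^{1-1/p},
\]
used by Bremer \cite{Bremer} for $p=2$ and by Askham and Greengard \cite{AG} for
general $p$. The matrix $A_{n,p}$ on $l^p$ is isometrically equivalent to $I+K_n$
on $L^p(\mu_n)$.

To describe a rule near a vertex $v$, choose scales $\ep_n\to0$, which may depend
on $v$. Restrict $\mu_n$ to the corner arc $\pm$, and divide both the weights and
the arclength coordinates of the nodes by $\ep_n$. This gives a measure
$\nu_n^\pm$ on $(0,\delta/\ep_n]$. Put $F_n^\pm(t)=\nu_n^\pm((0,t])$.

\begin{definition}
The sequence $(\mu_n)$ is \emph{admissible} if it has the following properties,
the last two on every corner arc.
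\begin{itemize}
\item \emph{Property 1.} $\mu_n$ converges weakly to arclength.
\item \emph{Property 2.} For each $j$, the $j$th node and weight of $\nu_n^\pm$
converge to numbers $\tau_j^\pm$ and $b_j^\pm>0$, where
$0<\tau_1^\pm<\tau_2^\pm<\cdots\to\infty$.
\item \emph{Property 3.} For every $\eta>0$ there is an $R$ such that
$|F_n^\pm(t)-t|\le\eta t$ for $R\le t\le\delta/\ep_n$ and all large $n$.
\end{itemize}
The measures $\nu^\pm=\sum_jb_j^\pm\delta_{\tau_j^\pm}$ form the \emph{corner
rule} at $v$. It is \emph{symmetric} if $\nu^+=\nu^-$.
\end{definition}

These properties are verified for the usual rules in section \ref{sec:ex}.

\begin{definition}
An angle $\omega\in(0,2\pi)$ is \emph{critical} for a corner rule if the system
\begin{equation}\label{model}
 \psi^\pm(s)+\int k_\omega(s,t)\,\psi^\mp(t)\,d\nu^\mp(t)=0,
 \qquad s=\tau_1^\pm,\tau_2^\pm,\dots,
\end{equation}
has a bounded nonzero solution. A vertex is critical if its angle is critical for
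its corner rule.
\end{definition}

\begin{theorem}\label{thm1}
Let $(\mu_n)$ be admissible and let $p_*<p\le\infty$. If some vertex is critical,
then $\cond_p(A_{n,p})\to\infty$. Otherwise $\cond_p(A_{n,p})$ is bounded for
large $n$. In that case both schemes are uniquely solvable for large $n$, with
$\|\vp_n\|_\infty\le C\|f\|_\infty$, and $u_n\to u$ locally uniformly in $\Omega$
for every continuous $f$.
\end{theorem}

Here a singular matrix has infinite condition number. For $p=2$ and uniform
Gauss--Legendre panels, a criterion of this form is due to Didenko and Vu
\cite{DV}. All theorems are proved in the appendices.

\section{Critical angles}

The system (\ref{model}) is self-adjoint with respect to the weights
$a_j^\pm=b_j^\pm/\tau_j^\pm$, which discretize $dt/t$, and we will see that its
null space is unchanged by passing to this norm. For a symmetric rule, the
question then concerns the real symmetric matrix
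\[
 S_\theta=\big[\sqrt{a_ia_j}\,\kappa_\theta(\log(\tau_i/\tau_j))\big]_{i,j\ge1}
\]
on $l^2$. Let $\lambda_1(\theta)\ge\lambda_2(\theta)\ge\cdots$ be its max--min
values. For any corner rule, define
\[
 \Delta=\max_\pm\ \sup_{i\le k}\Big(\sum_{j=i}^ka_j^\pm
 -\log\frac{\tau_k^\pm}{\tau_i^\pm}\Big)\in(0,\infty].
\]

\begin{theorem}\label{thm2}
Consider a corner rule of an admissible sequence.
\begin{enumerate}[(a)]
\item The set of critical angles is invariant under $\omega\mapsto2\pi-\omega$,
does not contain $\pi$, and has no accumulation point in $(0,2\pi)$. Every
critical $\theta<\pi$ satisfies $2\theta\tan(\theta/2)\le\Delta$.
\item If the rule is symmetric, then for each $k\ge1$ the equation
$\lambda_k(\theta)=1$ has exactly one solution $\theta_k\in(0,\pi)$. The critical
angles are precisely the numbers $\theta_k$ and $2\pi-\theta_k$. Moreover,
\[
 \theta_1>\theta_2\ge\theta_3\ge\cdots\to0,\qquad
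 2\pi\tan(\theta_1/2)\ge\sup_ja_j .
\]
\end{enumerate}
\end{theorem}

Thus the unmodified method is stable apart from isolated angles, but no symmetric
corner rule, however accurate, is stable for all of them.

\subsection{The computed solution at a critical angle}

Growth of the condition number need not by itself spoil the potential at points
far from the corner. The next result shows that here it does. Call the rules
\emph{self-similar} at $v$ if $\nu_n^\pm$ is exactly the restriction of $\nu^\pm$
to $(0,\delta/\ep_n]$.

\begin{theorem}\label{thm3}
Let $\Omega$ be a polygon and $(\mu_n)$ admissible. Suppose that the rules are
symmetric and self-similar at $v$, that $\omega_v=2\pi-\theta_1$, and that no
other vertex is critical. Let $\beta=\pi/\omega_v$, and let $(\rho,\alpha)$,
$0<\alpha<\omega_v$, be polar coordinates at $v$. There is a positive harmonic
function $Z$ in $\Omega$ which vanishes on $\Gamma\setminus V$ and satisfies
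$Z=\rho^{-\beta}\sin\beta\alpha+O(1)$ at $v$. For each of the two schemes there
are a linear functional $\Lambda$ and a constant $\Lambda_0$ such that the
following holds for all Lipschitz $f$.
\begin{enumerate}[(a)]
\item If $\Lambda_0\ne0$, the scheme is uniquely solvable for large $n$, and
\[
 u_n\to u-\frac{\Lambda(f)}{\Lambda_0}\,Z\quad\text{locally uniformly in }\Omega .
\]
\item If $\Lambda_0=0$ and $\Lambda(f)\neq0$, then $|u_n(x)|\to\infty$ for every
$x\in\Omega$, along any sequence of solutions.
\end{enumerate}
For the plain scheme, $\Lambda(1)\neq0$. For the subtracted scheme, $\Lambda(f)$
and $\Lambda_0$ are the coefficients of $\rho^\beta\sin\beta\alpha$ in the
expansions of $u$ and $Z$ at $v$. In that case $\Lambda(|x-v|^2)>0$, and
$\Lambda_0<0$ whenever $\Omega$ lies in the sector $0<\alpha<\omega_v$.
\end{theorem}

On such a polygon the plain scheme fails at every interior point for $f\equiv1$.
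If $\Omega$ lies in the sector, the subtracted scheme with $f=|x-v|^2$ converges
to $u+cZ$ with $c>0$. Comparing successive refinements would not reveal this
error.

\section{Examples}\label{sec:ex}

\subsection{Gauss--Legendre panels of fixed order}

Apply the $q$-point rule, in arclength, on panels whose maximal length tends to
zero. Suppose that on a neighborhood of both corner arcs of each vertex the panel
endpoints are $c(k/n)^r$, $k=0,1,\dots$, with $r\ge1$. Take $\ep_n=cn^{-r}$. The
rules are symmetric and self-similar. Property 3 holds because $F_n(k^r)=k^r$ and
$(k+1)^r/k^r\to1$.

All three theorems therefore apply. For $q=16$ we have $a_1=2.561\ldots$, so
$\theta_1>0.246\pi$. This is consistent with \cite{DV}, where an anomaly at
$0.25183\pi$ is attributed to a nearby critical angle.

To meet the hypotheses of Theorem \ref{thm3}, glue two triangles along an edge to
form a quadrilateral with reflex angle $2\pi-\theta_1$. It lies in the sector at
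the reflex vertex. Its other angles can be any three positive numbers with sum
$\theta_1$, so they can be chosen outside the countable critical set.

\subsection{Dyadically refined panels}

Fix a partition of $\Gamma$ into panels, with no panel touching two vertices and
with equal lengths for the two panels at each vertex. Bisect these $L\ge0$ times
toward the vertex, and use the $q$-point rule on every panel. Let $q=q_n\to\infty$
and let $L=L_n$ be arbitrary. If $h_n$ is the length of the innermost panel, take
$\ep_n=h_n/(4q^2)$. The Mehler--Heine formula $P_q(\cos(x/q))\to J_0(x)$ holds
locally uniformly for complex $x$ \cite[\S8.1]{Szego}. It gives Property 2 with
\begin{equation}\label{bessel}
 \tau_k=j_k^2,\qquad b_k=4/J_1(j_k)^2,
\end{equation}
where $j_k$ is the $k$th positive zero of $J_0$.

By the separation theorem \cite[\S3.41]{Szego}, if $t$ lies between two
consecutive nodes then so does $F_n(t)$. The zeros $\cos\vartheta_k$ of $P_q$
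satisfy $k-\frac12<(q+\frac12)\vartheta_k/\pi<k$ \cite[\S6.21]{Szego}. Hence the
ratio of the $(k+1)$st node to the $k$th is $1+O(1/k+1/q)$, uniformly in $L$.
Property 3 follows, and Property 1 is clear.

We can estimate $\Delta$ by hand. The Wronskian relation gives
$a_k=\pi^2Y_0(j_k)^2$. We also have $x(J_0^2+Y_0^2)(x)<2/\pi$ and
$k-\frac14<j_k/\pi<k-\frac18$ \cite[\S\S13.74, 15.32]{Watson}. So
$a_k<2/(k-\frac14)$, and comparison of the sum with an integral gives
\[
 \sum_{l=i}^ka_l-\log\frac{\tau_k}{\tau_i}
 <\frac2{i-\frac14}+2\log\frac{i-\frac18}{i-\frac14}
 \le\frac83+2\log\frac76<\pi .
\]
Since $2\theta\tan(\theta/2)\ge\pi$ for $\pi/2\le\theta<\pi$, no angle in
$[\pi/2,3\pi/2]$ is critical.

\begin{corollary}\label{cor}
Suppose that no angle of $\Gamma$ is critical for the rule (\ref{bessel}), as is
the case if all angles lie in $[\pi/2,3\pi/2]$. For $p>p_*$ there are $q_0$ and
$C$ such that the weighted matrix has $l^p$ condition number at most $C$ for all
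$q\ge q_0$ and all $L\ge0$.
\end{corollary}

Indeed, a sequence $(q_n,L_n)$ violating this would contradict Theorem
\ref{thm1}.

\subsection{The graded trapezoidal rule}

Parametrize each side counterclockwise by $\sigma\in[0,1]$, with arclength
$\ell(\sigma)$ satisfying
\[
 \ell'(\sigma)=r\,\sigma^{r-1}(1-\sigma)^{r-1}\chi(\sigma),
\]
where $r\ge1$ and $\chi$ is smooth and positive on $[0,1]$. We choose the
functions $\chi$ of adjacent sides to have the same value $c$ at their common
vertex, which is always possible. Given a shift $\sigma_0\in[0,1)$, use the nodes
$(j+\sigma_0)/n$ that lie in $(0,1)$, with weights $\ell'/n$.

Take $\ep_n=cn^{-r}$. The $j$th weight from a vertex is $1+O(1/j)$ times the
length of the adjacent gap between nodes, and that gap is $O(1/j)$ times the
distance to the vertex. Hence the sequence is admissible. The corner rule has
nodes $\tau=x^r$ and ratios $a=r/x$, where $x$ runs through the positive elements
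of $\sigma_0+\mathbb Z$ on one arc and of $-\sigma_0+\mathbb Z$ on the other.

The choice $\sigma_0=0$ gives rules of the type introduced by Kress
\cite{Kress90}. They are symmetric, with $\Delta=a_1=r$. There are thus infinitely
many critical angles, and
\[
 2\theta_1\tan(\theta_1/2)\le r\le2\pi\tan(\theta_1/2).
\]
In particular $\pi-\theta_1\sim4\pi/r$ as $r\to\infty$, so stronger grading
produces instability at blunter corners. For $r=8$, already
$\theta_1>103^\circ$. All of this disappears when the nodes on the two arcs
interlace evenly.

\begin{theorem}\label{thm4}
For $\sigma_0=1/4$ and any $r\ge2$, the graded trapezoidal rule has no critical
angle. It is therefore stable and convergent, in the sense of Theorem \ref{thm1},
on every $\Gamma$. If $\Omega$ is a polygon and $f$ is continuous on $\Gamma$ and
$C^\infty$ on each closed side, the plain scheme satisfies
\[
 \|\vp_n-\vp_f\|_{L^2(\mu_n)}=O(n^{-r/2}),\qquad
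 u_n-u=O(n^{-r/2})\ \text{ locally uniformly in }\Omega .
\]
\end{theorem}

\section{Discussion}

The instability has a simple source. A symmetric rule places two nodes at the
same distance from the vertex, and their interaction
$a_j\cot(\theta/2)/(2\pi)$ is unbounded as the wedge closes. Refinement moves
this pair toward the vertex but does not weaken the interaction. The corner
modifications in earlier stability proofs are therefore necessary for symmetric
rules, though only at a discrete set of angles.

Theorem \ref{thm3} has an analogue in quantum mechanics, where a shrinking
potential with a zero-energy resonance leaves a point interaction in the limit
\cite{AGHH}. Here the quadrature error near the vertex plays the part of the
potential, and it changes the condition that the limit satisfies at the corner.

Our results have some limits. Theorem \ref{thm3} treats only the first critical
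angle and self-similar rules. The constants in Theorem \ref{thm1} and the order
$q_0$ in Corollary \ref{cor} come from compactness arguments and are not
explicit. We do not claim that the exponent $r/2$ in Theorem \ref{thm4} is
optimal. Schemes that compute nearby interactions by product integration have
different corner matrices and are not covered.

\appendix

\section{Proof of Theorem \ref{thm1}}

Throughout the appendices, $n$ is large and constants do not depend on $n$.

Fix a vertex with angles $\omega$ and $\theta$. We may assume $\theta<\pi$, since
otherwise $W=0$ there. Regard $\nu_n=(\nu_n^+,\nu_n^-)$ and $\nu=(\nu^+,\nu^-)$ as
measures on two copies of $(0,\infty)$. For either measure, let $W$ be the
operator with kernel $k_\omega$ between the two copies. By homogeneity, $W$ on
$L^p(\nu_n)$ is a rescaled copy of $W_n$ on the corner arcs, and (\ref{model})
reads $(I+W)\psi=0$. Put $H=L^2(d\nu/t)$ and $W_R=1_{t>R}W1_{t>R}$. Note that
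$\nu$ inherits the estimate in Property 3.

\begin{lemma}\label{lem:wedge}
Let $2-\theta/\pi<p\le\infty$.
\begin{enumerate}[(a)]
\item $W$ is bounded on $L^p(\nu_n)$, uniformly in $n$, and on $L^p(\nu)$. It is
bounded and self-adjoint on $H$.
\item There are $R$ and $\gamma<1$ such that $W_R$ has norm at most $\gamma$ on
these spaces and on $L^\infty(\nu_n)$ and $L^\infty(\nu)$.
\item $I+W$ has the same null space in $L^p(\nu)$, $L^\infty(\nu)$ and $H$. Its
elements tend to zero at infinity.
\item Suppose $\|\psi_n\|\le1$ and $\|(I+W)\psi_n\|\to0$ in $L^p(\nu_n)$. Then a
subsequence converges, node by node, to a null vector $\psi$ of $I+W$. If
$\psi=0$, then $\|\psi_n\|\to0$ along that subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
On each copy, let $F$ be the distribution function of the measure and let
$\tau(x)=\min\{t:F(t)\ge x\}$. The map $\tau$ carries Lebesgue measure to the
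given measure, so $\psi\mapsto\psi\circ\tau$ preserves all $L^p$ norms.

(a) Properties 2 and 3 give $F(t)\le Ct$ for all $t$, so $\tau(x)\ge x/C$. Then
$|k_\omega(\tau^\pm(x),\tau^\mp(y))|\le C/(x+y)$, and Hilbert's inequality covers
$1<p<\infty$. For $p=\infty$, use $\int s(s+\tau(y))^{-2}dy\le C$. With respect to
$d\nu/t$, the kernel of $W$ is the symmetric function $\kappa_\omega(\log(s/t))$.
By Schur's test, the norm on $H$ is at most the norm on $L^\infty$.

(b) Take $\eta$ and $R$ as in Property 3. Since $F(\tau(x)-)\le x\le F(\tau(x))$,
we have $|x-\tau(x)|\le\eta\tau(x)$ whenever $\tau(x)>R$. The function
$\log\kappa_\theta$ is Lipschitz, so
\[
 k_\theta(\tau^\pm(x),\tau^\mp(y))\le(1+C\eta)\,k_\theta(x,y)
 \qquad\text{if }\tau^\pm(x),\tau^\mp(y)>R .
\]
Thus $\|W_R\|_p\le(1+C\eta)m_\theta(1/p)<1$ for small $\eta$, and likewise for
$p=\infty$. Schur's test handles $H$.

(c) A null vector in any of the three spaces satisfies
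\[
 1_{t>R}\psi=-\sum_{j\ge0}(-W_R)^jg,\qquad g=1_{t>R}W(1_{t\le R}\psi).
\]
There are finitely many nodes below $R$, so $g=O(1/t)$. Hence $g$ belongs to all
three spaces and to the closed subspace of $L^\infty$ of functions tending to
zero, which $W_R$ preserves. By (b), the series converges in each of them.

(d) By Property 2, $\psi_n$ is bounded at each fixed node. A diagonal subsequence
converges to some $\psi$, and $\psi\in L^p(\nu)$ by Fatou's lemma. H\"older's
inequality and $F_n(t)\le Ct$ give
$\int_{t>R'}|k_\omega(s,t)\psi_n|\,d\nu_n\le Cs/R'$ for $R'\ge1$. We may
therefore pass to the limit in each equation, and $(I+W)\psi=0$. If $\psi=0$,
then $\|1_{t\le R}\psi_n\|\to0$, and by (a) and (b)
\[
 (1-\gamma)\|1_{t>R}\psi_n\|\le\|(I+W)\psi_n\|+C\|1_{t\le R}\psi_n\|\to0 .
 \qedhere
\]
\end{proof}

Call a sequence $\vp_n$ \emph{tight} if it is bounded in $L^1(\mu_n)$ and
\[
 \lim_{\eta\to0}\ \limsup_{n\to\infty}\int_{\dist(y,V)<\eta}|\vp_n|\,d\mu_n=0 .
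\]
By H\"older's inequality, a sequence bounded in $L^p(\mu_n)$ for some $p>1$ is
tight.

\begin{lemma}\label{lem:outer}
Let $\vp_n$ be tight, let $f$ be continuous, and suppose
$\|(I+K_n)\vp_n-f\|_{L^1(\mu_n)}\to0$. Then there is a solution
$\vp\in L^1(\Gamma)$ of (\ref{ie}), continuous off $V$, such that along a
subsequence
\[
 \|\vp_n\|_{L^1(\mu_n)}\to\|\vp\|_{L^1},\qquad
 \int g\vp_n\,d\mu_n\to\int g\vp\,ds
\]
for all bounded $g$ with finitely many discontinuities. The potentials of $\vp_n$
converge to $D\vp$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
The functions $K_n\vp_n$ are bounded and equicontinuous on compact subsets of
$\Gamma\setminus V$. Let a subsequence converge there to $h$, and put $\vp=f-h$.
Then $\vp_n-\vp\to0$ in $L^1(\mu_n)$ on each such subset. Property 1 and
tightness give $\vp\in L^1$ and the two limits. The choice $g=K(x,\cdot)$ shows
that $h=K\vp$ and that the potentials converge pointwise. They are also locally
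equicontinuous in $\Omega$.
\end{proof}

We now prove the theorem. By (\ref{split}) and Lemma \ref{lem:wedge}(a), the
norms $\|A_{n,p}\|$ are bounded above. They are bounded below because the
diagonal entries tend to $1$. It remains to study the inverses.

Suppose no vertex is critical, but $\|\vp_n\|=1$ and $\|(I+K_n)\vp_n\|\to0$ in
$L^p(\mu_n)$ along a subsequence. The limit in Lemma \ref{lem:outer} lies in
$L^p$ and solves the homogeneous equation, so it is zero. Thus
$\|\vp_n\|_{L^1(\mu_n)}\to0$, the functions $M_n\vp_n$ tend to zero uniformly,
and $\|(I+W_n)\vp_n\|\to0$. Outside the corner arcs $W_n\vp_n=0$, so the norm of
$\vp_n$ there tends to zero. On the corner arcs, apply Lemma \ref{lem:wedge}(c,d)
to $\psi_n(t)=\ep_n^{1/p}\vp_n(\ep_nt)$. We obtain $\|\vp_n\|\to0$ along a further
subsequence, a contradiction.

Conversely, let $\psi\ne0$ solve (\ref{model}) at some vertex, and let $\psi^J$
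be its restriction to the first $J$ nodes on each arc. By Lemma
\ref{lem:wedge}(c), $\psi^J\to\psi$ in $L^p(\nu)$, also for $p=\infty$. Let
$\vp_n$ take the values $\ep_n^{-1/p}\psi^J$ at the corresponding nodes of $\mu_n$
and vanish at all others. For fixed $J$, Property 2 and the uniform bound
$W\psi^J=O(1/t)$ give
\[
 \|\vp_n\|\to\|\psi^J\|,\qquad \|(I+W_n)\vp_n\|\to\|(I+W)\psi^J\| .
\]
Also $\|M_n\vp_n\|_\infty=O(\ep_n^{1-1/p})\to0$. Letting $J\to\infty$ shows that
$\|A_{n,p}^{-1}\|\to\infty$.

Finally, write (\ref{subtr}) as
\begin{equation}\label{subtr2}
 (I+K_n)\vp_n=f-\sum_vc_v(1-K_n1)1_{\Gamma_v},\qquad
 (2-K_n1(v))\,c_v=f(v)-K_n\vp_n(v).
\end{equation}
The functions $1-K_n1$ are uniformly bounded at the nodes and tend to zero
locally uniformly off $V$, hence in $L^2(\mu_n)$. The kernel $K(v,\cdot)$ is
bounded and $2-K_n1(v)\to2-\omega_v/\pi>0$, so
\begin{equation}\label{cv}
 |c_v|\le C\big(\|f\|_\infty+\|\vp_n\|_{L^1(\mu_n)}\big).
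\end{equation}
If no vertex is critical, stability for $p=2$ gives
$\|\vp_n\|_{L^2(\mu_n)}\le C\|f\|_\infty+o(1)\max_v|c_v|$. Hence
$|c_v|\le C\|f\|_\infty$, and stability for $p=\infty$ gives
$\|\vp_n\|_\infty\le C\|f\|_\infty$. The system is square, so it is uniquely
solvable. For either scheme, every limit in Lemma \ref{lem:outer} is a bounded
solution of (\ref{ie}) and so equals $\vp_f$. Therefore $u_n\to u$. \qed

\section{Proof of Theorem \ref{thm2}}

(a) By Lemma \ref{lem:wedge}(c), $\omega$ is critical exactly when $I+W$ has a
null vector in $H$. Changing the sign of $\psi^-$ exchanges $\omega$ and
$2\pi-\omega$, and $W=0$ at $\omega=\pi$.

For complex $\omega$ near any point of $(0,2\pi)$ we have
$|\kappa_\omega|\le C\kappa_{\pi/2}$. Thus $W$ is locally bounded on $H$ and has
holomorphic entries, so it is holomorphic in norm. For real $\omega$, it is the
sum of $W_R$ and an operator of finite rank. Hence $I+W$ is Fredholm on a
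connected complex neighborhood of $(0,2\pi)$. By the analytic Fredholm theorem
\cite[\S XI.8]{GGK}, a holomorphic Fredholm family on a connected open set which
is invertible at one point is invertible outside a set with no accumulation
point there. We apply this with the point $\omega=\pi$.

By the definition of $\Delta$, the sum of the $a_j^\pm$ for which
$\log\tau_j^\pm$ lies in an interval $J$ is at most $|J|+\Delta$. The superlevel
sets of $\kappa_\theta$ are intervals. Integrating over the levels gives
\[
 \int k_\theta(s,t)\,d\nu^\pm(t)\le\int_{\mathbb R}\kappa_\theta+\Delta\,\kappa_\theta(0)
 =1-\frac\theta\pi+\frac{\Delta}{2\pi}\cot\frac\theta2 .
\]
If $\Delta<2\theta\tan(\theta/2)$, then $W$ has norm less than $1$ on
$L^\infty(\nu)$, and $\theta$ is not critical.

(b) Splitting $\psi$ into even and odd parts $(\psi^+\pm\psi^-)/2$ shows that
$I+W$ on $H$ is unitarily equivalent to $(I+S_\theta)\oplus(I-S_\theta)$. For
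finitely supported $\xi$, Fourier inversion and (\ref{symbol}) give
\[
 \langle S_\theta\xi,\xi\rangle=\frac1{2\pi}\int_{\mathbb R}
 \frac{\sinh((\pi-\theta)y)}{\sinh\pi y}\,
 \Big|\sum_j\sqrt{a_j}\,\xi_j\tau_j^{iy}\Big|^2dy .
\]
Since $\sinh x/x$ increases for $x>0$,
\begin{equation}\label{mono}
 0\le S_{\theta'}\le\frac{\pi-\theta'}{\pi-\theta}\,S_\theta,
 \qquad 0<\theta<\theta'<\pi .
\end{equation}
In particular $I+S_\theta$ is invertible, and $\theta$ is critical exactly when
$1$ is an eigenvalue of $S_\theta$. By Lemma \ref{lem:wedge}(b), $S_\theta$ is a
finite rank perturbation of an operator of norm at most $\gamma<1$. Its spectrum
above $\gamma$ therefore consists of finitely many eigenvalues, namely those
$\lambda_k(\theta)$ which exceed $\gamma$.

We now follow the eigenvalues as in the Birman--Schwinger principle. Each
$\lambda_k$ is continuous. By (\ref{mono}), it is strictly decreasing where it is
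positive, and it tends to $0$ as $\theta\to\pi$. As $\theta\to0$, the leading
$k\times k$ block of $S_\theta$ is
\[
 \frac{\cot(\theta/2)}{2\pi}\operatorname{diag}(a_1,\dots,a_k)+O(\theta),
\]
so $\lambda_k\to\infty$. This proves the existence and uniqueness of $\theta_k$,
and also $\theta_k\ge\theta_{k+1}$. For each fixed $\theta$, only finitely many
$\lambda_k(\theta)$ are at least $1$, so $\theta_k\to0$.

At $\theta_1$ the top of the spectrum is the eigenvalue $1$. No diagonal entry can
exceed it, which gives $a_j\le2\pi\tan(\theta_1/2)$. All entries are positive, so
replacing a real vector $\xi$ that changes sign by $|\xi|$ strictly increases the
quadratic form. Hence every real eigenvector for $1$ has one sign, and by the
eigenvalue equation it has no zero entry. Two such vectors cannot be orthogonal.
The eigenvalue is therefore simple, with a positive eigenvector, and
$\theta_2<\theta_1$. \qed

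\section{Proof of Theorem \ref{thm3}}

Write $\theta=\theta_1$, $\omega=2\pi-\theta$, $k=k_\theta$ and $m=m_\theta$. Then
$\frac12<\beta<1$ and $m(\pm\beta)=1$. Fix $\beta'\in(\beta,1)$, and put
$Te(s)=\int_0^\delta k(s,t)e(t)\,dt$. On the corner arcs of $v$, the operator
$I+W$ acts as $I-T$ on even parts and as $I+T$ on odd parts.

Because $\Omega$ is a polygon, $M(x,y)$ vanishes when $x$ and $y$ both lie on
these arcs. For other $y$, it is a Lipschitz function of $x$ on the arcs,
uniformly in $y$, with value $K(v,y)$ at $x=v$.

\subsection*{Singular solutions of the integral equation}

We need the following form of the standard corner expansion (compare \cite{CS}).

\begin{lemma}\label{lem:mellin}
Let $g$ be Lipschitz on $[0,\delta]$. If $e-Te=g$ and
$\int_0^\delta|e|t^{-a}dt<\infty$ for some $a>0$, then
\[
 e(t)=c_-t^{-\beta}+\frac\pi\theta\,g(0)+c_+t^\beta+O(t^{\beta'}).
\]
If moreover $g(0)=0$, then $c_+$ is a nonzero multiple of
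\begin{equation}\label{cplus}
 \int_0^\delta g(s)s^{-\beta-1}ds-\int_\delta^\infty Te(s)\,s^{-\beta-1}ds .
\end{equation}
If instead $e$ is bounded, $e+Te=g$ and $g(0)=0$, then $e=O(t^{\beta'})$.
\end{lemma}

\begin{proof}
Extend $e$ by zero, put $G=e-Te$ on $(0,\infty)$, and write
$\hat G(z)=\int_0^\infty G(s)s^{z-1}ds$. Since $Te=O(1/s)$,
\[
 \hat G(z)=\frac{g(0)\delta^z}z+\int_0^\delta(g(s)-g(0))s^{z-1}ds
 -\int_\delta^\infty Te(s)s^{z-1}ds
\]
continues to $|\Re z|<1$ with at most a simple pole at $0$. It is bounded on
closed substrips away from $0$. For $\Re z<1$ close to $1$, Fubini's theorem
gives $\widehat{Te}=m\hat e$, so $\widehat{Te}=m\hat G/(1-m)$. This function
decays exponentially as $|\Im z|\to\infty$. By (\ref{factor}), the only zeros of
$1-m$ in the strip are the simple zeros $\pm\beta$. Apply Mellin inversion to
$Te$ and move the contour to $\Re z=-\beta'$. The residues at $\beta$, $0$ and
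$-\beta$ give the expansion of $e=g+Te$, with $c_+=\hat G(-\beta)/m'(\beta)$. The
last assertion follows in the same way, because $1+m$ has no zero in the strip.
\end{proof}

Let $X$ be the space of $\vp\in L^1(\Gamma)$ which are bounded away from $v$,
whose odd part at $v$ is bounded, and whose even part $e$ satisfies
$\int_0^\delta|e|t^{-a}dt<\infty$ for some $a>0$. Suppose $\vp\in X$ solves
(\ref{ie}) with $f$ Lipschitz. Apply Lemma \ref{lem:mellin} to the even and odd
parts of $(I+W)\vp=f-M\vp$. On both corner arcs,
\begin{equation}\label{expand}
 \vp=c_-(\vp)t^{-\beta}+c_0(\vp)+c_+(\vp)t^\beta+O(t^{\beta'}),\qquad
 \frac\theta\pi\,c_0(\vp)=f(v)-K\vp(v).
\end{equation}
At the point $(\rho,\alpha)$, the kernels of the two arcs are $k_\alpha(\rho,t)$
and $k_{\omega-\alpha}(\rho,t)$. Since $\omega\beta=\pi$,
\[
 m_\alpha(\pm\beta)+m_{\omega-\alpha}(\pm\beta)=b\sin\beta\alpha,\qquad
 b=-2\cot\pi\beta>0 .
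\]
Truncating the densities $t^{\pm\beta}$ at $\delta$ changes their potentials by
$O(\rho)$. Using (\ref{symbol}) also for the remainder, and $D1=2$, we get
\begin{equation}\label{potential}
 D\vp=b\big(c_-(\vp)\rho^{-\beta}+c_+(\vp)\rho^\beta\big)\sin\beta\alpha
 +f(v)+O(\rho^{\beta'}).
\end{equation}
The constant term is $f(v)$ because $D\vp$ has boundary values $f$ on
$\Gamma\setminus V$.

Let $\vp^0=t^{-\beta}/b$ on the corner arcs of $v$ and $\vp^0=0$ elsewhere. Since
$m(\beta)=1$, the function $f^0=(I+K)\vp^0$ is bounded. So
$\zeta=\vp^0-\vp_{f^0}\in X$ satisfies $(I+K)\zeta=0$ and $c_-(\zeta)=1/b$. A
solution in $X$ with $c_-=0$ is bounded, by (\ref{expand}). Consequently
\begin{equation}\label{family}
 \text{the solutions of (\ref{ie}) in $X$ are the functions }\vp_f+c\zeta,
 \quad c\in\mathbb R .
\end{equation}
The harmonic function $Z=D\zeta$ vanishes on $\Gamma\setminus V$ and is bounded
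away from $v$. By (\ref{potential}), it has the stated singularity and is bounded
below. The maximum principle, with finitely many exceptional boundary points,
gives $Z>0$.

Let $\mathcal L=c_0$ for the plain scheme and $\mathcal L=bc_+$ for the subtracted
scheme. Define
\[
 \Lambda(f)=\mathcal L(\vp_f),\qquad \Lambda_0=\mathcal L(\zeta).
\]
For the plain scheme, $f=1$ gives $\vp_f=\frac12$ and $\Lambda(1)=\frac12$. For the
subtracted scheme, (\ref{potential}) identifies $\Lambda(f)$ and $\Lambda_0$ as
the stated coefficients. If $f=|x-v|^2$, then $u>0$ on
$\overline\Omega\setminus\{v\}$. Comparison in a small sector gives
$u\ge c\rho^\beta\sin\beta\alpha$ with $c>0$, so $\Lambda(f)>0$. If
$\Omega\subset\{0<\alpha<\omega,\ \rho<\rho_0\}$, the maximum principle gives
$Z\le(\rho^{-\beta}-\rho_0^{-2\beta}\rho^\beta)\sin\beta\alpha$, so
$\Lambda_0\le-\rho_0^{-2\beta}$.

\subsection*{The discrete null vector}

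Let $\tnu_n$ be the measure $\nu^+$ with nodes and weights multiplied by $\ep_n$.
It tends to Lebesgue measure on $(0,\infty)$, and by self-similarity it agrees
with $\mu_n$ on each corner arc of $v$. Let $T_n$ be the matrix obtained from $T$
by replacing $dt$ with $d\tnu_n$.

The proof of Theorem \ref{thm2} and Lemma \ref{lem:wedge}(c) provide a positive
bounded null vector. Rescale it to a function $\psi_n$ with
\begin{equation}\label{psi}
 \psi_n(s)=\int_{(0,\infty)}k(s,t)\psi_n(t)\,d\tnu_n(t),\qquad
 \int_{(0,\delta]}\psi_n\,d\tnu_n=1 .
\end{equation}
The first formula extends $\psi_n$ to all $s>0$. On $(0,\delta]$ we have
\[
 \psi_n-T_n\psi_n=h_n,\qquad
 h_n(s)=\int_{(\delta,\infty)}k(s,t)\psi_n(t)\,d\tnu_n(t).
\]

\begin{lemma}\label{lem:psi}
There are positive constants $c$, $C$, $A$ and $a\le\frac12$ such that the
following hold.
\begin{enumerate}[(a)]
\item $\psi_n\le C$ on $(\delta,\infty)$, and $cs\le h_n(s)\le Cs$ on
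$(0,\delta]$. The matrix $I-T_n$ has an inverse with nonnegative entries.
\item If $E\ge0$ and $E\ge T_nE$ at the nodes in $(0,\delta]$, then
$P(\eta)=\int_{(0,\eta]}E\,d\tnu_n$ satisfies $P(\eta)\le C\eta^{2a}P(\delta)$ for
$\eta\le\delta$.
\item $\psi_n\to At^{-\beta}$ locally uniformly on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s>\delta$, the part of the integral (\ref{psi}) over $(0,\delta]$ lies
between $c/s$ and $C/s$. At the nodes, the remaining part is nonnegative and at
most $\gamma$ times the supremum of $\psi_n$ over the nodes beyond $\delta$, by
Lemma \ref{lem:wedge}(b). Hence $c/s\le\psi_n(s)\le C$ at those nodes, and then
for all $s>\delta$ by (\ref{psi}). The bounds on $h_n$ follow, since $k(s,t)$ is
comparable to $s/t^2$ for $s\le t$. Now $T_n\psi_n<\psi_n$ with $\psi_n>0$, so the
positive matrix $T_n$ has spectral radius less than $1$.

(b) At nodes $s\in(\eta,\delta]$ we have $E(s)\ge cP(\eta)/s$. Property 3 gives
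$\tnu_n((t,4t])\ge t/2$ for $t\ge R\ep_n$. So there is a fixed $L>1$ such that
\[
 P(L\eta)\ge cP(\eta)\int_{(\eta,L\eta]}\frac{d\tnu_n}s\ge2P(\eta),\qquad
 R\ep_n\le\eta\le\delta/L .
\]
Iteration proves the claim for $\eta\ge R\ep_n$. For smaller $\eta$, use the
monotonicity of $P$ and the fact that $P=0$ below $\tau_1\ep_n$.

(c) By (\ref{psi}) and (a), the $\psi_n$ are locally bounded and equicontinuous.
Let $\Psi$ be a subsequential limit. Part (b), applied to $\psi_n$, controls the
integrals near $0$, and (a) controls them at infinity. Thus
$\Psi=\int_0^\infty k(\cdot,t)\Psi(t)\,dt$ and $\int_0^\delta\Psi=1$. Also
$\int_0^\delta\Psi t^{-a}<\infty$, and $\Psi$ is bounded on $(\delta,\infty)$.
Apply Lemma \ref{lem:mellin} with $g=\int_\delta^\infty k(\cdot,t)\Psi(t)\,dt$. It
shows that $\Psi-At^{-\beta}$ is bounded on $(0,\infty)$ for some $A$. This
difference is fixed by an operator of norm $1-\theta/\pi$ on $L^\infty$, so it is
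zero. The normalization determines $A>0$.
\end{proof}

The matrix $T_n$ is symmetric with respect to $d\tnu_n/t$. Pairing with $\psi_n$
therefore gives the exact identity
\begin{equation}\label{pair}
 \int_{(0,\delta]}g\,\psi_n\,\frac{d\tnu_n}t
 =\int_{(0,\delta]}e\,h_n\,\frac{d\tnu_n}t
 \qquad\text{whenever }e-T_ne=g .
\end{equation}
Take $g=1$ and $E_n=(I-T_n)^{-1}1\ge0$. By Lemma \ref{lem:psi}(c), the left side
tends to infinity. Since $h_n(t)\le Ct$,
\begin{equation}\label{blow}
 \|E_n\|_{L^1((0,\delta],\tnu_n)}\to\infty .
\end{equation}

\subsection*{Passage to the limit}

\begin{lemma}\label{lem:limit}
Let $\vp_n$ solve either scheme with data $s_nf$, where $s_n\to s_*$ and
$\|\vp_n\|_{L^1(\mu_n)}\le1$. Then a subsequence converges, in the sense of Lemma
\ref{lem:outer}, to $\vp=s_*\vp_f+c\zeta$, where
\begin{equation}\label{constraint}
 s_*\Lambda(f)+c\Lambda_0=0 .
\end{equation}
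\end{lemma}

\begin{proof}
In the subtracted scheme the vertex unknowns are bounded, by (\ref{cv}). So in
either scheme $(I+K_n)\vp_n$ is uniformly bounded and its distance from $s_*f$ in
$L^1(\mu_n)$ tends to zero. Hence $(I+W_n)\vp_n$ is uniformly bounded. By Lemma
\ref{lem:wedge}(d) with $p=\infty$, the inverse of $I+W_n$ is uniformly bounded at
the other vertices. The same holds on odd functions at $v$, since $I+S_\theta$ is
injective. Thus $\vp_n$ is uniformly bounded, apart from its even part at $v$.

Let $e_n$ be the even part of $\vp_n$ for the plain scheme, and of $\vp_n-c_v$ for
the subtracted scheme. Then $e_n-T_ne_n=g_n$, where $g_n$ is the even part of
\[
 s_nf-M_n\vp_n\qquad\text{or}\qquad s_nf-2c_v-M_n(\vp_n-c_v),
\]
respectively. These functions are uniformly Lipschitz, so
$|g_n-g_n(0)|\le Ch_n$. By Lemma \ref{lem:psi}(a),
\[
 |e_n-g_n(0)E_n|\le C\psi_n .
\]
The $L^1$ norms of $e_n$ and $\psi_n$ on $(0,\delta]$ are bounded, so those of
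$g_n(0)E_n$ are too. By (\ref{blow}), $g_n(0)\to0$. Lemma \ref{lem:psi}(b),
applied to $|g_n(0)|E_n+C\psi_n$, gives
$\int_{(0,\eta]}|e_n|\,d\tnu_n\le C\eta^{2a}$. Hence $\vp_n$ is tight, and the
limit $\vp$ from Lemma \ref{lem:outer} lies in $X$. By (\ref{family}),
$\vp=s_*\vp_f+c\zeta$. It remains to show that $\mathcal L(\vp)=0$.

For the plain scheme, $g_n(0)=s_nf(v)-K_n\vp_n(v)$ tends to
$(\theta/\pi)c_0(\vp)$, by (\ref{expand}). So $c_0(\vp)=0$.

For the subtracted scheme, the vertex equation says that $g_n(0)=0$. It also
shows, by (\ref{subtr2}) and (\ref{expand}), that $c_v\to c_0(\vp)$. Let $e$ be
the even part of $\vp-c_0(\vp)$. Then $g_n\to g=e-Te$ uniformly, and $g_n(t)/t$ is
uniformly bounded. We pass to the limit in (\ref{pair}) for $e_n$ and $g_n$. By
Lemma \ref{lem:psi}(b,c), the left side tends to
$A\int_0^\delta g(t)t^{-\beta-1}dt$. Since $k(t,s)/t=k(s,t)/s$, Lemma
\ref{lem:psi}(a,c) gives
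\[
 \frac{h_n(t)}t\to A\int_\delta^\infty k(s,t)s^{-\beta-1}ds
 \quad\text{uniformly on }(0,\delta].
\]
So the right side tends to $A\int_\delta^\infty Te(s)s^{-\beta-1}ds$. The quantity
(\ref{cplus}) therefore vanishes, and $c_+(\vp)=0$.
\end{proof}

To finish the proof, let $\vp_n$ be solutions with data $f$. Apply Lemma
\ref{lem:limit} to $s_n\vp_n$, where $s_n=(1+\|\vp_n\|_{L^1(\mu_n)})^{-1}$. Every
subsequence has a further subsequence along which
\[
 s_nu_n\to s_*u+cZ,\qquad s_*+\|s_*\vp_f+c\zeta\|_{L^1}=1,
\]
and (\ref{constraint}) holds. In particular $(s_*,c)\neq(0,0)$.

If $\Lambda_0\ne0$, this forces $s_*\neq0$ and $c/s_*=-\Lambda(f)/\Lambda_0$, which
is the limit in (a). Suppose the homogeneous system had nonzero solutions for
infinitely many $n$. By (\ref{cv}), we could normalize them so that
$\|\vp_n\|_{L^1(\mu_n)}=1$. Lemma \ref{lem:limit} with $s_n=0$ would then give
$c\ne0$ and $c\Lambda_0=0$, which is impossible. This proves (a).

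If $\Lambda_0=0$ and $\Lambda(f)\neq0$, then $s_*=0$ and $c\ne0$. Since $Z>0$, we
obtain (b). \qed

\section{Proof of Theorem \ref{thm4}}

Let $0<\theta<\pi$. A bounded solution of (\ref{model}) tends to zero by Lemma
\ref{lem:wedge}(c), so its modulus attains a maximum. It therefore suffices to
show that every row sum is less than $1$. For a positive $x\in\pm\frac14+\mathbb Z$,
the row sum is
\[
 \Sigma=\sum_{y\in Y,\ y>0}\frac ry\,\kappa_\theta\Big(r\log\frac xy\Big),
 \qquad Y=x+\tfrac12+\mathbb Z .
\]

The function $t\mapsto r\kappa_\theta(rt)$ is the density of harmonic measure on
the lower edge of the strip $0<\Im z<\pi/r$, seen from the point $i\theta/r$.
Widening the strip to $0<\Im z<\pi$ increases this measure. Hence
\[
 r\kappa_\theta(rt)\le\kappa_\vartheta(t),\qquad \vartheta=\theta/r<\pi/2 .
\]
Put $z=xe^{i\vartheta}$, $\eta=\Im z$ and $Q=-e^{2\pi i(z-x)}$. The formula for the
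periodized Poisson kernel gives
\begin{equation}\label{row}
 \Sigma\le\frac1\pi\sum_{y\in Y,\ y>0}\frac\eta{|y-z|^2}
 =\frac{1-|Q|^2}{|1-Q|^2}-N,\qquad
 N=\frac1\pi\sum_{y\in Y,\ y<0}\frac\eta{|y-z|^2}.
\end{equation}
We have $-x\in Y$, and $|t+z|$ increases for $t>0$ because $\Re z>0$. Thus
\[
 N\ge\frac1\pi\int_x^\infty\frac{\eta\,dt}{|t+z|^2}
 =\frac{\arg(x+z)}\pi=\frac\vartheta{2\pi}.
\]

If $x(1-\cos\vartheta)\le\frac14$, then $\Re Q\le0$, and (\ref{row}) gives
$\Sigma<1$. Otherwise $x>\frac14$, so $x\ge\frac34$, and
\[
 \eta^2=x^2(1-\cos\vartheta)(1+\cos\vartheta)>\frac3{16},\qquad
 \vartheta\eta=x(1-\cos\vartheta)\,\vartheta\cot\frac\vartheta2>\frac\pi8 .
\]
The function $(e^{2\pi\eta}-1)/\eta$ is increasing, and at $\eta=\sqrt3/4$ it
exceeds $32$. Since $|Q|=e^{-2\pi\eta}$,
\[
 \frac{1-|Q|^2}{|1-Q|^2}\le1+\frac2{e^{2\pi\eta}-1}
 <1+\frac1{16\eta}<1+\frac\vartheta{2\pi}\le1+N .
\]
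Again $\Sigma<1$, so there is no critical angle.

For the error estimate, let $d(x)=\dist(x,V)$. On a polygon, $K(x,y)=0$ if $x$ and
$y$ lie on the same side. Otherwise $|x-y|\ge c(d(x)+d(y))$, and the tangential
derivatives of $K$ of order $j$ are $O(|x-y|^{-1-j})$. Differentiating
$\vp_f=f-K\vp_f$, with $\vp_f$ bounded, gives $|\vp_f^{(j)}|\le C_jd^{-j}$. On each
side, the integrand $G(\sigma)=K(x,y(\sigma))\vp_f(y(\sigma))\ell'(\sigma)$
therefore satisfies
\[
 |G^{(j)}(\sigma)|\le C_j\,d(x)^{-1}\,(\sigma(1-\sigma))^{r-1-j},\qquad j\ge0 .
\]
Use a smooth cutoff at scale $1/n$ to write $G=G_0+G_1$, where $G_0$ is supported
within $2/n$ of the endpoints and $G_1$ vanishes within $1/n$ of them. Both the
integral and the quadrature sum of $G_0$ are $O(n^{-r}/d(x))$. Fix $j>r$. By
Poisson summation, the quadrature error for $G_1$ is at most
$Cn^{-j}\|G_1^{(j)}\|_{L^1}=O(n^{-r}/d(x))$. Thus
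\[
 |(K-K_n)\vp_f(x)|\le Cn^{-r}/d(x).
\]
The nodes satisfy $d\ge cn^{-r}$, and $F_n(t)\le Ct$, so
$\|1/d\|_{L^2(\mu_n)}\le Cn^{r/2}$. Since $(I+K_n)(\vp_n-\vp_f)=(K-K_n)\vp_f$,
Theorem \ref{thm1} with $p=2$ gives the estimate for the density. For $x$ in a
compact subset of $\Omega$, the same argument bounds the quadrature error in
$D\vp_f(x)$ by $Cn^{-r}$, and the estimate for $u_n$ follows. \qed

\end{document}
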